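\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\nil}{\varnothing}

\title{Predictive Complexity, Mixability, and Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Predictive complexity is the analogue of Kolmogorov complexity for a general
loss function. Vovk and Watkins showed in 1998 that it exists when the loss
is mixable, and Kalnishkan, Vovk, and Vyugin gave a criterion for its
existence in games with two outcomes. We settle the existence problem for
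every finite number of outcomes: a computable game has a predictive
complexity if and only if it is mixable. We assume no smoothness, convexity,
or boundedness. We also determine, for each such game, all growth rates $f$
for which a complexity optimal up to $O(f(n))$ exists. For convex games, the
threshold is given by the largest reduction in Bayes risk that $1/n$ nats of
information can provide. The lower bounds rest on an extremal argument, which
also shows that the regret vectors attainable against any fixed number of
experts are exactly those satisfying a Kraft inequality.
\end{abstract}

\section{Introduction}

Consider the problem of predicting a sequence one symbol at a time: having
seen a string $x$ over the alphabet $\Omega = \{1, \ldots, m\}$, a forecaster
chooses a prediction $\gamma \in \Gamma$, observes the next symbol $y$, and
pays $\lambda(\gamma, y) \in [0, \infty]$. The triple
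$(\Omega, \Gamma, \lambda)$ is a \emph{game}, and its set of
\emph{superpredictions} is
\[
  S := \{s \in [0,\infty]^m \mid \text{some } \gamma \in \Gamma \text{ has }
  \lambda(\gamma, y) \le s_y \text{ for all } y\}.
\]
A strategy $\sigma : \Omega^* \to \Gamma$ accumulates a loss
$\Loss_\sigma(x)$ on each string $x$. One would like to measure how hard $x$
is to predict without reference to a particular strategy.

Apart from trivial cases, no computable strategy is best on all strings.
Vovk and Watkins~\cite{VW98} therefore enlarge the class of competitors. Call
$L : \Omega^* \to [0,\infty]$ a \emph{superloss function} if $L(\nil) = 0$
and for each $x$ there is an $s \in S$ with
\begin{equation}
  \label{eqn:superloss}
  L(xy) \ge L(x) + s_y \quad \text{for all } y \in \Omega.
\end{equation}
Call it a \emph{superloss process} if it is also upper semicomputable. Given
a non-decreasing $f : \N \to [1,\infty)$, a superloss process $K$ is a
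\emph{predictive complexity up to $f$} if for every superloss process $L$
there is a constant $C$ such that
\begin{equation}
  \label{eqn:complexity}
  K(x) \le L(x) + C f(|x|) \quad \text{for all } x \in \Omega^*.
\end{equation}
When $f \equiv 1$, one speaks simply of \emph{predictive complexity}; the
weak versions with growing $f$ are due to Kalnishkan and
Vyugin~\cite{KV02a}. For the logarithmic loss, predictive complexity is the
negative logarithm of Levin's a priori semimeasure~\cite{ZL70}, a variant of
Kolmogorov complexity.

The first question about this definition is which games admit such a $K$. A
game is \emph{$\eta$-mixable} if $\{e^{-\eta s} \mid s \in S\}$ is convex,
and \emph{mixable} if this holds for some $\eta > 0$. The aggregating
algorithm~\cite{Vovk90} yields a predictive complexity for every computable
mixable game~\cite{VW98}. In the other direction, Kalnishkan and
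Vyugin~\cite{KV02b} rule out predictive complexity when the curvature of the
boundary of $S$ vanishes in a non-trivial way, and Kalnishkan, Vovk, and
Vyugin~\cite{KVV04} give an analytic criterion for binary games. The
survey~\cite{K15} treats larger alphabets, where, to our knowledge, the
necessity of mixability has remained open. Restricting a game to pairs of
outcomes does not decide the matter (Example~\ref{ex:abstain}). Less is known
about weak complexities. Many games have a complexity up to
$\sqrt{n}$~\cite{KV02a}, and the sharp threshold is known for the absolute
loss~\cite{KV02b}, but we know of no general description even for $m = 2$.

\subsubsection*{Outline and discussion of results}

We answer both questions. Section~\ref{sec:gauge} encodes a game by a
homogeneous function, its gauge. Section~\ref{sec:information} associates to
each game a concave rate $\rho(n)$, which is bounded exactly when the game is
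mixable. It is linear for non-convex games, and for convex games
\[
  \rho(n) \asymp 1 + n V(1/n),
\]
where $V(\epsilon)$ is the largest reduction in Bayes risk available from an
experiment with Shannon information at most $\epsilon$. Our main result,
Theorem~\ref{thm:main} in Section~\ref{sec:main}, states that a complexity up
to $f$ exists if and only if $\rho = O(f)$. Under the standard conventions
recalled in Section~\ref{sec:gauge}, the case $f \equiv 1$ gives

\begin{corollary}
  \label{cor:mixable}
  A computable game with finitely many outcomes has a predictive complexity
  if and only if it is mixable.
\end{corollary}

The usual converse to the aggregating algorithm does not imply this
corollary. Vovk~\cite{Vovk98} shows that mixability is necessary for a regret
bound $a \log N$ that holds for every number $N$ of experts; see also
Haussler, Kivinen, and Warmuth~\cite{HKW98}. In
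inequality~\eqref{eqn:complexity}, however, the constant may depend on the
competitor in an arbitrary way. We prove that bounded regret against just two
experts forces mixability, even if the forecaster knows both strategies in
advance. The same argument identifies all attainable regret vectors for each
fixed $N$ (Theorem~\ref{thm:kraft}). A precursor is an optimality result of
Watkins for mixable games, reported by Vovk~\cite{Vovk99}; for our purposes
it is essential that mixability be a conclusion. Section~\ref{sec:proof}
contains the proofs of both theorems.

\paragraph{Notation}
We write $\nil$ for the empty string, $\ones$ for the all-ones vector, and
$\Delta_m$ for the probability simplex in $\R^m$. Logarithms are natural.
Powers, exponentials, maxima, and inequalities of vectors are coordinatewise,
and $e^{-\infty} = 0$. For a function $M$ on strings, $M(x\,\cdot)$ is the
vector $(M(xy))_{y \in \Omega}$. Constants in $O(\cdot)$ and $\asymp$ may
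depend on the game.

\section{Games and their gauges}
\label{sec:gauge}

We make the customary assumptions throughout: $m \ge 2$, the set $\Gamma$ is
non-empty and compact, $\lambda$ is continuous as a map into $[0,\infty]$,
and each loss vector $\lambda(\gamma,\cdot)$ is a limit of finite loss
vectors. Then
\[
  E := \{e^{-s} \mid s \in S\} \subset [0,1]^m
\]
is compact, is closed downward in $\R^m_+$, and is the closure of its
strictly positive points. We fix a rational $b \in (0,1)$ with
$b\ones \in E$ and set $B = \log(1/b)$. The game is \emph{convex} if
$S \cap \R^m$ is convex. It is \emph{computable} if $E$ is a computable
compact set, meaning that an algorithm produces finite rational sets within
any requested Hausdorff distance of $E$. This holds whenever $e^{-\lambda}$
is a computable function on a computable compact $\Gamma$.

\begin{definition}
  The \emph{gauge} of the game is
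  $g(u) := \inf\{t > 0 \mid u/t \in E\}$ for $u \in \R^m_+$.
\end{definition}

\noindent
For the logarithmic loss, $g(u) = \sum_y u_y$. In general $g$ need not be
convex, but it has the following properties. We prove the two lemmas of this
section in Appendix~\ref{app:gauge}.

\begin{lemma}
  \label{lem:gauge}
  The gauge is continuous, non-decreasing, and positively homogeneous. It
  satisfies $E = \{g \le 1\}$ and
  $\max_y u_y \le g(u) \le e^B \max_y u_y$. If the game is computable, so is
  $g$.
\end{lemma}

Call $M : \Omega^* \to \R_+$ \emph{feasible} if $M(\nil) \le 1$ and
\begin{equation}
  \label{eqn:feasible}
  g(M(x\,\cdot)) \le M(x) \quad \text{for all } x.
\end{equation}
Thus $L$ is a superloss function exactly when $e^{-L}$ is feasible and
$L(\nil) = 0$. Every feasible $M$ satisfies $M \le e^{-\Loss_\sigma}$ for
some strategy $\sigma$: when $M(x) > 0$, choose $\sigma(x)$ with
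$e^{-\lambda(\sigma(x),\cdot)} \ge M(x\,\cdot)/M(x)$.

For $F : \Omega^n \to \R_+$, write $F_x(z) = F(xz)$ and define the iterated
gauge by
\[
  g_0(F) = F(\nil), \qquad
  g_n(F) = g\big((g_{n-1}(F_y))_{y \in \Omega}\big).
\]
Each $g_n$ is continuous, non-decreasing, and positively homogeneous, and
$\max F \le g_n(F) \le e^{Bn} \max F$. If $g_n(F) \le 1$, then $F$ has the
feasible extension
\begin{equation}
  \label{eqn:extension}
  \widehat{F}(x) = g_{n - |x|}(F_x) ~\text{ for } |x| \le n,
  \qquad \widehat{F}(x) = 0 ~\text{ for } |x| > n.
\end{equation}
Conversely, iterating inequality~\eqref{eqn:feasible} shows that any feasible
$M$ satisfies
\begin{equation}
  \label{eqn:iterate}
  g_n\big((M(xz))_{z \in \Omega^n}\big) \le M(x) \le 1.
\end{equation}

The next lemma is the standard enumeration step~\cite{ZL70,VW98}, stated for
gauges.

\begin{lemma}
  \label{lem:enumerate}
  For a computable game, there are uniformly lower semicomputable feasible
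  functions $M_1, M_2, \ldots$ with $M_i(\nil) = 1$ such that each superloss
  process $L$ satisfies $e^{-L} \le 2 M_i$ for some $i$.
\end{lemma}

\section{Mixability, entropy, and information}
\label{sec:information}

We now define the rate that governs existence, express it in statistical
terms, and compute it in several cases.

\subsection{The mixability defect}

For $\eta > 0$, let $E^\eta = \{u^\eta \mid u \in E\}$, a set whose gauge is
$G_\eta(v) := g(v^{1/\eta})^\eta$.

\begin{definition}
  The \emph{mixability defect} and the \emph{rate} of the game are
  \[
    \delta(\eta) := \frac{1}{\eta} \log
    \max_{v \in \operatorname{conv} E^\eta} G_\eta(v)
    \quad \text{and} \quad
    \rho(n) := \inf_{0 < \eta \le 1}
    \Big\{\frac{1}{\eta} + n \delta(\eta)\Big\}.
  \]
\end{definition}

\noindent
Equivalently, $\delta(\eta)$ is the largest value of
$\log g((\sum_j w_j (u^j)^\eta)^{1/\eta})$ over finite families $u^j \in E$
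and probability vectors $w$. Hence $0 \le \delta \le B$, the power mean
inequality shows that $\delta$ is non-decreasing, and $\delta(\eta) = 0$
exactly when the game is $\eta$-mixable. By homogeneity and continuity,
\begin{equation}
  \label{eqn:mix}
  g\Big(\Big(\sum_i (u^i)^\eta\Big)^{1/\eta}\Big)
  \le e^{\delta(\eta)} \Big(\sum_i g(u^i)^\eta\Big)^{1/\eta}
\end{equation}
for any countable family $u^i \in \R^m_+$ for which the right side is finite.

The rate is concave and non-decreasing, with $1 \le \rho(n) \le 1 + Bn$. It
is bounded if the game is mixable. Conversely, if $\rho(n) < A$ for all $n$,
then monotonicity of $\delta$ gives $\delta(1/A) \le A/n$ for all $n \ge 1$.
Thus
\begin{equation}
  \label{eqn:bounded}
  \rho \text{ is bounded if and only if the game is mixable.}
\end{equation}
By Carath\'eodory's theorem, $\delta(\eta)$ is a maximum over
$\Delta_{m+1} \times E^{m+1}$, so $\delta$ is continuous. The infimum
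defining $\rho(n)$ may be restricted to $\eta \ge 1/(1 + Bn)$. Extrema of
computable functions over computable compact sets are
computable~\cite{W00}, so $\delta$ and $\rho$ are computable when the game
is.

\subsection{The rate as a value of information}

The generalized entropy of the game~\cite{DeGroot62,GD04} is
$H(p) = \inf_{s \in S \cap \R^m} p^T s$ for $p \in \Delta_m$. An
\emph{experiment} is a pair $(Y,J)$ of finitely valued random variables with
$Y \in \Omega$. Let $p$ be the law of $Y$ and $P$ its posterior given $J$.
DeGroot's information~\cite{DeGroot62} is $I_H = H(p) - \E[H(P)]$. Writing
$I$ for the Shannon mutual information between $Y$ and $J$, we set
\[
  V(\epsilon) := \sup\{I_H \mid I \le \epsilon\},
\]
where the supremum is over all experiments, with any prior.

\begin{proposition}
  \label{prop:information}
  If the game is not convex, then $\rho(n) \asymp n$. If it is convex, then
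  $\delta(\eta) = \sup_{(Y,J)} \{I_H - I/\eta\}$, and for $n \ge 1$,
  \[
    \max\{1, n V(1/n)\} \le \rho(n) \le 1 + 2 n V(1/n).
  \]
\end{proposition}

\noindent
The case $\delta(\eta) = 0$ is the known description of mixability by
comparison of $H$ with the Shannon entropy~\cite{ERW12,MW18}. Kalnishkan and
Vyugin~\cite{KV08} show that convexity is the condition for sublinear regret.

\begin{proof}
If the game is not convex, some weighted geometric mean of two positive
points of $E$ lies outside $E$. Power means dominate geometric means, so
$\inf_\eta \delta(\eta) > 0$, and $\rho(n) \asymp n$.

Suppose the game is convex. Separation gives
$S \cap \R^m = \{s \mid p^T s \ge H(p) \text{ for all } p \in \Delta_m\}$,
whence
\[
  \log g(e^{-s}) = \sup_{p \in \Delta_m} \{H(p) - p^T s\}
  \quad \text{for } s \in \R^m.
\]
This is the conjugacy between entropies and convex losses used by Duchi,
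Khosravi, and Ruan~\cite[Sec.~3.1]{DKR18}. As $g$ is continuous, we may
compute $\delta(\eta)$ using only points $u^j = e^{-s^j}$ with $s^j$ finite.
For each $y$, the Gibbs variational formula reads
\[
  -\frac{1}{\eta} \log \sum_j w_j e^{-\eta s^j_y}
  = \min_{Q_y} \Big\{\sum_j Q_y(j) s^j_y
  + \frac{1}{\eta} D_{\rm kl}(Q_y \,\|\, w)\Big\}.
\]
Drawing $Y \sim p$ and then $J \sim Q_Y$, we obtain
\[
  \delta(\eta) = \sup_{p, Q, w, (s^j)}
  \Big\{H(p) - \E[s^J_Y] - \frac{1}{\eta} \E[D_{\rm kl}(Q_Y \,\|\, w)]\Big\}.
\]
The infimum of $\E[s^J_Y]$ over the $s^j$ is $\E[H(P)]$, and that of the
expected divergence over $w$ is $I$. This proves the formula for $\delta$.

Any experiment with $I \le 1/n$ now gives $1/\eta + n\delta(\eta) \ge n I_H$,
which is the lower bound on $\rho$. For the upper bound, note that erasing
$J$ independently with probability $1 - \theta$ multiplies both $I$ and $I_H$
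by $\theta$. Every experiment therefore satisfies
$I_H \le V(1/n) \max\{1, nI\}$. The choice $1/\eta = 1 + nV(1/n)$ then yields
$\delta(\eta) \le V(1/n)$.
\end{proof}

\subsection{Examples of rates}

Each game below is convex and computable. The calculations are in
Appendix~\ref{app:examples}.

\begin{example}[Zero-one loss]
  \label{ex:zero-one}
  Every convex game with bounded loss has $\rho(n) = O(\sqrt{n})$. For
  randomized classification, where $\Gamma = \Delta_m$ and
  $\lambda(\gamma,y) = 1 - \gamma_y$, we have $\rho(n) \asymp \sqrt{n}$. The
  case $m = 2$ is the absolute loss game.
\end{example}

\begin{example}[Brier loss with abstention]
  \label{ex:abstain}
  Let $m = 3$, and let the forecaster abstain with a chosen probability
  $\theta$ at cost $3/5$:
  \[
    \lambda((q,\theta), y) = \tfrac{3}{5}\theta
    + (1 - \theta) \big(1 - 2q_y + \|q\|_2^2\big),
    \quad q \in \Delta_3, ~ \theta \in [0,1].
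  \]
  The restriction of this game to any two outcomes is mixable, and yet
  $\rho(n) \asymp \sqrt{n}$.
\end{example}

\begin{example}[A flat point]
  \label{ex:flat}
  Label two outcomes $y = \pm 1$, fix a rational $q \ge 2$, and let
  $\lambda(\gamma,y) = 1 + |\gamma|^q/q - y\gamma$ for $\gamma \in [-1,1]$.
  Then $\rho(n) \asymp n^{(q-2)/(2q-2)}$.
\end{example}

\begin{example}[Exponential loss]
  \label{ex:exp}
  The multiclass exponential loss is $e^{-\alpha_y}$ for $\alpha \in \R^m$
  with $\ones^T \alpha = 0$. We compactify by taking $\Gamma = S$ to be the
  closure in $[0,\infty]^m$ of $\{s \in \R^m_+ \mid \prod_y s_y \ge 1\}$.
  Here the exponent depends on the number of outcomes:
  $\rho(n) \asymp n^{1 - 1/m}$.
\end{example}

\section{Existence of predictive complexity}
\label{sec:main}

Our main theorem says that the rate is the exact threshold for existence.

\begin{theorem}
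  \label{thm:main}
  Let the game be computable and let $f : \N \to [1,\infty)$ be
  non-decreasing. A predictive complexity up to $f$ exists if and only if
  $\rho(n) = O(f(n))$.
\end{theorem}

\noindent
Corollary~\ref{cor:mixable} follows from the
equivalence~\eqref{eqn:bounded}. The function $f$ need not be computable.
The proof also shows that semicomputability of $K$ is not the obstacle: each
computable game has two computable superloss processes such that, whenever
$\rho \neq O(f)$, no superloss function satisfies
inequality~\eqref{eqn:complexity} for both.

In the case of constant regret we can be exact. Call $r \in \R^N_+$
\emph{attainable} if for all strategies $\sigma_1, \ldots, \sigma_N$ there is
a strategy $\sigma$ with
\[
  \Loss_\sigma(x) \le \Loss_{\sigma_i}(x) + r_i
  \quad \text{for all } x \in \Omega^* \text{ and all } i.
\]
Let $\eta_\star$ be the supremum of the $\eta$ for which the game is
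$\eta$-mixable, with $\eta_\star = 0$ if there are none. If
$\eta_\star = \infty$, then $E$ is closed under maxima, so one prediction is
best for every outcome. We exclude this trivial case.

\begin{theorem}
  \label{thm:kraft}
  Let $\eta_\star < \infty$ and $N \ge 2$. A vector $r \in \R^N_+$ is
  attainable if and only if
  \[
    \sum_{i=1}^N e^{-\eta_\star r_i} \le 1.
  \]
\end{theorem}

\noindent
No computability is assumed here. In particular, the best regret bound
against $N$ experts that holds at all horizons is exactly
$(\log N)/\eta_\star$, for every $N \ge 2$.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:kraft}}
\label{sec:proof}

The ``if'' directions adapt known aggregation methods, and we treat them
first. The new arguments are in the converses.

\paragraph{Proof (if direction)}
For Theorem~\ref{thm:kraft} we use the aggregating algorithm~\cite{Vovk90}.
As $N \ge 2$, the hypothesis forces $\eta := \eta_\star > 0$, and
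$\delta(\eta) = 0$ by continuity. Inequality~\eqref{eqn:mix} shows that
$M = (\sum_i \exp(-\eta r_i - \eta \Loss_{\sigma_i}))^{1/\eta}$ is feasible.
Any $\sigma$ with $e^{-\Loss_\sigma} \ge M$ has the required regret.

For Theorem~\ref{thm:main} it suffices to construct a complexity up to
$\rho$. We decrease $\eta$ over time, as in the weak aggregating
algorithm~\cite{KV08}, and halve it when the accumulated defect exhausts a
budget, as in AdaHedge~\cite{EGKR11}. Divide the rounds $t = 1, 2, \ldots$
into consecutive stages $k = 1, 2, \ldots$. In stage $k$, set
$\eta_t = 2^{-k}$ and compute a rational $d_t$ with
$\delta(\eta_t) \le d_t \le \delta(\eta_t) + 2^{-t}$. The stage ends after
the first round at which the sum of its $d_t$ reaches $2^k$; it may never
end. Set $\eta_0 = 1/2$ and $D_n = \sum_{t=1}^n d_t$.

If stage $k$ has ended by round $n$, then
$n \delta(2^{-k}) \ge 2^k - 1 \ge 2^{k-1}$. Considering $\eta \ge 2^{-k}$ and
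$\eta < 2^{-k}$ separately, we find $\rho(n) \ge 2^{k-1}$. Consequently, if
round $n$ belongs to stage $k$, then $2^k \le 4\rho(n)$, and
\begin{equation}
  \label{eqn:schedule}
  \frac{1}{\eta_n} \le 4 \rho(n),
  \qquad
  D_n \le \sum_{l=1}^k (2^l + B + 1) \le 4 (B + 3) \rho(n).
\end{equation}

With the functions $M_i$ of Lemma~\ref{lem:enumerate}, define
\[
  M(x) := e^{-D_n} \Big(\sum_{i \ge 1} 2^{-i} M_i(x)^{\eta_n}\Big)^{1/\eta_n},
  \quad n = |x|.
\]
This function is lower semicomputable, and $M(\nil) = 1$. For $|x| = n - 1$,
inequality~\eqref{eqn:mix} and feasibility of the $M_i$ give
\[
  g(M(x\,\cdot)) \le e^{-D_n + \delta(\eta_n)}
  \Big(\sum_i 2^{-i} M_i(x)^{\eta_n}\Big)^{1/\eta_n} \le M(x).
\]
The last step uses $\delta(\eta_n) \le d_n$ and the power mean inequality
with $\eta_n \le \eta_{n-1}$. Thus $K = -\log M$ is a superloss process. If
$e^{-L} \le 2M_i$, then
$K(x) \le L(x) + \log 2 + (i \log 2)/\eta_n + D_n$ for $n = |x|$. The
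bounds~\eqref{eqn:schedule} complete the proof. \qed

\medskip

The converses proceed in three steps. We first show that small regret forces
the game to be nearly mixable at \emph{one} weight vector that is not close
to a vertex (Lemma~\ref{lem:extremal}). We then show that one such vector
controls all others (Lemma~\ref{lem:one-weight}). Finally, we place hard
two-expert instances on disjoint subtrees of $\Omega^*$.

\subsection{Extremal weights}

Fix $N \ge 2$. For $u \in \R^N_+$, define
\[
  W_n(u) := \sup\Big\{g_n\big(\max_i u_i F^i\big) ~\Big|~
  F^i : \Omega^n \to \R_+, ~ g_n(F^i) \le 1 \text{ for } i = 1,\ldots,N\Big\}.
\]
This is the value at the root that a function
satisfying~\eqref{eqn:feasible} needs, in the worst case, to dominate $N$
weighted experts at depth $n$. The function $W_n$ is finite and positively
homogeneous, and $W_0(u) = \max_i u_i$. As a supremum of continuous
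functions, it is lower semicontinuous.

For any $a^1, \ldots, a^N \in E$ and $n \ge 1$, we have
\begin{equation}
  \label{eqn:recursion}
  W_n(u) \ge
  g\Big(\big(W_{n-1}(u_1 a^1_y, \ldots, u_N a^N_y)\big)_{y \in \Omega}\Big).
\end{equation}
Indeed, choose functions $F^{i,y}$ on $\Omega^{n-1}$ with
$g_{n-1}(F^{i,y}) \le 1$, and put $F^i(yz) = a^i_y F^{i,y}(z)$. Then
$g_n(F^i) \le g(a^i) \le 1$. Taking suprema separately for each $y$, and
using continuity of $g$, gives inequality~\eqref{eqn:recursion}. The choice
$a^i = \ones/g(\ones)$ for all $i$ shows that $W_n \ge W_{n-1}$.

The following lemma is the central step. We compare $W_t(u)^\eta$ with
$\sum_i u_i^\eta$ and apply the recursion at the point where their ratio is
smallest.

\begin{lemma}
  \label{lem:extremal}
  Let $\eta > 0$, $n \ge 1$, and $u \in \R^N_+ \setminus \{0\}$. There is a
  $w \in \Delta_N$ such that
  \[
    \max_i w_i \le \frac{W_n(u)^\eta}{\sum_i u_i^\eta}
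    \quad \text{and} \quad
    G_\eta\Big(\sum_{i=1}^N w_i v^i\Big) \le N^{1/n}
    ~\text{ for all } v^1, \ldots, v^N \in E^\eta.
  \]
\end{lemma}

\begin{proof}
Let $\Phi_t = \min_{w \in \Delta_N} W_t(w^{1/\eta})^\eta$; the minimum exists
by lower semicontinuity. Homogeneity gives
\begin{equation}
  \label{eqn:minorant}
  W_t(z)^\eta \ge \Phi_t \sum_i z_i^\eta \quad \text{for all } z \in \R^N_+.
\end{equation}
Since $W_n \le 1$ at a standard basis vector, we have
$1/N = \Phi_0 \le \Phi_1 \le \cdots \le \Phi_n \le 1$. Hence some
$t \in \{1, \ldots, n\}$ satisfies $\Phi_t/\Phi_{t-1} \le N^{1/n}$. Let $w$
attain $\Phi_t$. Then
\[
  \max_i w_i = W_0(w^{1/\eta})^\eta \le \Phi_t \le \Phi_n
  \le \frac{W_n(u)^\eta}{\sum_i u_i^\eta}.
\]
Given $v^i \in E^\eta$, apply inequality~\eqref{eqn:recursion} at depth $t$
and the point $w^{1/\eta}$, with $a^i = (v^i)^{1/\eta}$. Bounding each
coordinate by inequality~\eqref{eqn:minorant}, we get
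\[
  \Phi_t = W_t(w^{1/\eta})^\eta
  \ge G_\eta\Big(\Big(\Phi_{t-1} \sum_i w_i v^i_y\Big)_{y \in \Omega}\Big)
  = \Phi_{t-1} \, G_\eta\Big(\sum_i w_i v^i\Big). \qedhere
\]
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:kraft} (only if direction)}
Let $r$ be attainable and set $u = e^{-r}$. We claim that $W_n(u) \le 1$ for
all $n$. If $g_n(F^i) \le 1$, the extension~\eqref{eqn:extension} yields
strategies $\sigma_i$ with $e^{-\Loss_{\sigma_i}} \ge F^i$ on $\Omega^n$.
Attainability gives a $\sigma$ with $e^{-\Loss_\sigma} \ge \max_i u_i F^i$ on
$\Omega^n$, and inequality~\eqref{eqn:iterate} proves the claim.

Suppose $\sum_i e^{-\eta_\star r_i} > 1$, and choose $\eta > \eta_\star$ for
which $Z := \sum_i e^{-\eta r_i}$ still exceeds $1$. Apply
Lemma~\ref{lem:extremal} for each $n$ and pass to a convergent subsequence of
the weight vectors. The limit $w$ has $\max_i w_i \le 1/Z < 1$, and
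$\sum_i w_i v^i \in E^\eta$ for all $v^i \in E^\eta$. Some coordinate $a$ of
$w$ lies in $(0,1)$. Taking all the other $v^i$ equal, we see that $E^\eta$
is closed under $(v,v') \mapsto av + (1-a)v'$. Iterating this operation gives
a dense subset of each segment, so the closed set $E^\eta$ is convex. This
contradicts $\eta > \eta_\star$. \qed

\subsection{From one weight to all weights}

For Theorem~\ref{thm:main} we need a quantitative form of the last step. It
is a stability statement in the spirit of Hyers and Ulam~\cite{HU52}.

\begin{lemma}
  \label{lem:one-weight}
  Let $a \in [1/3, 1/2]$ and $\kappa \ge 1$. Suppose that
  $G_\eta(av + (1-a)v') \le \kappa$ for all $v, v' \in E^\eta$. Then
  $\eta\,\delta(\eta) \le 18 d \log \kappa$, where
  $d = \lceil \log_2(m+1) \rceil$.
\end{lemma}

\begin{proof}
Write $G = G_\eta$ and $c = a^2 \in [1/9, 1/4]$. Because
$cv + (1-c)v' = a(av + (1-a)v') + (1-a)v'$, two applications of the
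hypothesis and homogeneity yield
\begin{equation}
  \label{eqn:twice}
  G(z + z') \le \kappa^2 \max\Big\{\frac{G(z)}{c}, \frac{G(z')}{1-c}\Big\}
  \quad \text{for all } z, z' \in \R^m_+.
\end{equation}
Fix $v, v' \in E^\eta$ and let
$A = \max_{\alpha \in [0,1]} G(\alpha v + (1-\alpha)v')$. We show that
$A \le \kappa^{18}$. We may assume that $A > 1$ and, exchanging $v$ and $v'$
if necessary, that the maximum occurs at some $\alpha \ge 1/2$. Since
$\alpha v + (1-\alpha)v' \le 3(av + (1-a)v')$, we have the crude bound
$A \le 3\kappa$.

For $t \in [0, 1/2]$, the maximizing point is $tv$ plus $1 - t$ times a
convex combination of $v$ and $v'$. Inequality~\eqref{eqn:twice} thus gives
\[
  A \le \kappa^2 \max\Big\{\frac{t}{c}, \frac{(1-t)A}{1-c}\Big\}.
\]
If $cA \le 1 - c$, take $t = cA/(cA + 1 - c)$. Both terms then equal
$A/(cA + 1 - c)$, so $cA + 1 - c \le \kappa^2$ and
$A \le 1 + 9(\kappa^2 - 1) \le \kappa^{18}$. If $cA > 1 - c$, take $t = 1/2$.
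The second term is then the larger, so $\kappa^2 \ge 2(1-c) \ge 3/2$, and the
crude bound gives $A \le 3\kappa \le \kappa^7$.

By homogeneity, $G(z + z') \le \kappa^{18}(G(z) + G(z'))$ for all
$z, z' \in \R^m_+$. Each point of $\operatorname{conv} E^\eta$ is a convex
combination of at most $m + 1 \le 2^d$ points of $E^\eta$. Adding the terms
along a binary tree of depth $d$ bounds its gauge by $\kappa^{18d}$.
\end{proof}

Let $R(n) := \log W_n(1,1) \ge 0$. This is the minimax regret at horizon $n$
against two experts whose strategies are known in advance.

\begin{lemma}
  \label{lem:two-experts}
  For all $n \ge 1$, we have $\rho(n) \le c_m (1 + 4R(n))$, where
  $c_m = 1 + 13 \lceil \log_2(m+1) \rceil$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:extremal} with $N = 2$, $u = (1,1)$, and
$\eta = 1/(1 + 4R(n))$. The resulting weights are at most $e^{1/4}/2 < 2/3$,
so the smaller lies in $[1/3, 1/2]$. Lemma~\ref{lem:one-weight} applies with
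$\kappa = 2^{1/n}$ and gives
$n\delta(\eta) \le (18 \log 2)\, d/\eta \le 13 d/\eta$. Hence
$\rho(n) \le c_m/\eta$.
\end{proof}

\subsection{Two processes that cannot both be matched}

We now prove the ``only if'' direction of Theorem~\ref{thm:main}. If $\rho$
is bounded there is nothing to show, so assume that $\rho(n) \to \infty$.

For each $j \ge 0$, compute $\rho(1), \rho(2), \ldots$ to within $1/2$, and
let $n_j$ be the first index at which the approximation exceeds $2^j + 1/2$.
Then
\begin{equation}
  \label{eqn:horizons}
  \rho(n_j) > 2^j, \qquad \text{and} \qquad
  n_j \le n ~\text{ whenever }~ \rho(n) > 2^j + 1.
\end{equation}
Lemma~\ref{lem:two-experts} gives $R(n_j) > \theta_j := (2^j/c_m - 1)/4$. By
homogeneity and continuity of $g_{n_j}$, there are rational-valued functions
$F^{1,j}, F^{2,j} : \Omega^{n_j} \to \R_+$ with
\begin{equation}
  \label{eqn:hard-pair}
  g_{n_j}(F^{1,j}) < 1, \qquad g_{n_j}(F^{2,j}) < 1, \qquad
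  g_{n_j}\big(\max\{F^{1,j}, F^{2,j}\}\big) > e^{\theta_j}.
\end{equation}
These strict inequalities are semidecidable, so a dovetailed search finds
such a pair from $j$.

Let $1^j$ be the string of $j$ ones, and let $z_j = 1^j 2$. No $z_j$ is a
prefix of another. For $i = 1, 2$, use the extension~\eqref{eqn:extension} to
define
\[
  M^i(1^j) = b^j, \qquad
  M^i(z_j x) = b^{j+1} \widehat{F^{i,j}}(x)
  \qquad (j \ge 0, ~ x \in \Omega^*),
\]
and set $M^i = 0$ on all remaining strings. Each $M^i$ is computable and has
$M^i(\nil) = 1$. It satisfies inequality~\eqref{eqn:feasible} at $1^j$
because $M^i(1^j\,\cdot) \le b^{j+1}\ones$ and $g(b\ones) \le 1$. It does so
at all other strings by construction. Thus $L^i = -\log M^i$ is a computable
superloss process.

Let $K$ be any superloss function satisfying
inequality~\eqref{eqn:complexity} for both $L^1$ and $L^2$, with a common
constant $C > 0$. For $x \in \Omega^{n_j}$, we have
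\[
  e^{-K(z_j x)} \ge e^{-C f(n_j + j + 1)} \, b^{j+1}
  \max\{F^{1,j}(x), F^{2,j}(x)\}.
\]
Apply $g_{n_j}$ to both sides. By inequality~\eqref{eqn:iterate}, the left
side becomes at most $1$. The choice~\eqref{eqn:hard-pair} therefore gives,
for all large $j$,
\begin{equation}
  \label{eqn:f-lower}
  C f(n_j + j + 1) \ge \theta_j - B(j+1) \ge \frac{2^j}{8 c_m}.
\end{equation}

It remains to pass from these horizons to all large $n$. Let $j$ be the
largest integer with $2^j + 1 < \rho(\lfloor n/2 \rfloor)$, so that
$j \to \infty$ with $n$. Property~\eqref{eqn:horizons} gives $n_j \le n/2$.
As $\rho(n) \le 1 + Bn$, we also have $j + 1 \le n/2$ for large $n$. Hence
$f(n) \ge f(n_j + j + 1)$. On the other hand, maximality of $j$ and concavity
of $\rho$ give
$2^{j+2} \ge 2^{j+1} + 1 \ge \rho(\lfloor n/2 \rfloor) \ge \rho(n)/3$.
Substituting into inequality~\eqref{eqn:f-lower}, we conclude that
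$\rho(n) \le 96\, c_m C f(n)$ for all large $n$. \qed

\section{Discussion}

Two questions lie beyond these results. The first concerns infinite outcome
spaces, such as those arising in portfolio selection~\cite{VW98}. The
extremal argument is insensitive to the number of outcomes, but
Lemma~\ref{lem:one-weight} loses a factor of order $\log m$, and the
enumeration lemma would need additional effectivity assumptions. The second
concerns constants. Definition~\eqref{eqn:complexity} lets the multiplier of
$f$ depend on the competitor. One could instead require
$K \le L + f + C$, with only the additive constant depending on $L$.
Theorem~\ref{thm:main} determines the order of the threshold for this
stricter notion: $\rho = O(f)$ is necessary, and $\rho = o(f)$ is sufficient.
For unbounded $\rho$, it does not say what happens when $f$ is a constant
multiple of $\rho$.

\appendix

\section{Proofs of basic properties of gauges}
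\label{app:gauge}

\subsection{Proof of Lemma~\ref{lem:gauge}}

The set $E$ is closed, is closed downward, and satisfies
$[0,b]^m \subset E \subset [0,1]^m$. This gives every claim except continuity
and computability. For those, fix $t > 0$. We have $g(u) > t$ if and only if
$\operatorname{dist}(u/t, E) > 0$. We also claim that
\[
  g(u) < t \quad \text{if and only if} \quad
  \max_{a \in E} \min_y \, (a_y - u_y/t) > 0.
\]
If the right side holds, then $u/t' \le a$ for some $t' < t$ and $a \in E$.
Conversely, if $g(u) < t' < t$, then $u/t'$ is a limit of strictly positive
points of $E$, and these eventually exceed $u/t$ in every coordinate. Both
criteria ask whether a continuous function of $(u,t)$ is positive, so $g$ is
continuous. When $E$ is a computable compact set, both functions are
computable. The relations $g(u) > t$ and $g(u) < t$ are then semidecidable,
so $g$ is computable. \qed

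\subsection{Proof of Lemma~\ref{lem:enumerate}}

Enumerate the lower semicomputable functions
$\mu_i : \Omega^* \to [0,\infty]$ as non-decreasing limits of uniformly
computable, finitely supported, rational-valued functions $\mu_{i,t}$, given
as finite lists, with $\mu_{i,0} = 0$. For finitely supported $\mu$, let
$\bar\mu$ vanish on strings longer than all those in the support, and
otherwise define it by the backward recursion
\[
  \bar\mu(x) = \max\{\mu(x), g(\bar\mu(x\,\cdot))\}.
\]
This is the least function above $\mu$ that satisfies
inequality~\eqref{eqn:feasible}. It is computable from $\mu$, monotone in
$\mu$, and bounded by $\bar\mu(\nil)$. Set $M_i(\nil) = 1$ and
\[
  M_i(x) = \tfrac{1}{2} \sup\{\bar\mu_{i,t}(x) \mid t \ge 0, ~
  \bar\mu_{i,t}(\nil) < 2\} \quad \text{for } x \neq \nil.
\]
The condition on $t$ is semidecidable, so the $M_i$ are uniformly lower
semicomputable. The supremum is over a bounded non-decreasing sequence, so
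$M_i$ is feasible by continuity of $g$. If $\mu_i = e^{-L}$ for a superloss
process $L$, then $\bar\mu_{i,t} \le \mu_i$ for all $t$. Every $t$ is then
admitted, and $M_i \ge \mu_i/2$. \qed

\section{Calculations for the examples}
\label{app:examples}

By Proposition~\ref{prop:information}, it suffices to find the order of
$V(\epsilon)$ as $\epsilon \to 0$. We use the standard bounds
\[
  \tfrac{1}{2} \E\|P - p\|_1^2 \le I
  \le \E \sum_{y : p_y > 0} \frac{(P_y - p_y)^2}{p_y}.
\]
By the \emph{symmetric experiment} we mean the one whose prior is uniform on
two outcomes and whose posteriors
$\frac12(1 \pm \sqrt{\epsilon}, 1 \mp \sqrt{\epsilon})$ are equally likely.
It has $I \le \epsilon$.

\paragraph{Example~\ref{ex:zero-one}}
Suppose $\lambda \le \Lambda$. Using at $p$ a prediction that is optimal for
$P$ gives $H(p) - H(P) \le \Lambda \|P - p\|_1$. Hence
$V(\epsilon) \le \Lambda\sqrt{2\epsilon}$. For the zero-one loss,
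$H(p) = 1 - \max_y p_y$, and the symmetric experiment has
$I_H = \sqrt{\epsilon}/2$.

\paragraph{Example~\ref{ex:abstain}}
The finite part of $S$ is the convex hull of the corresponding sets for
abstention and for the Brier loss, and
$H(p) = \min\{3/5, 1 - \|p\|_2^2\}$. On an edge of $\Delta_3$ the second
term is at most $1/2$, so there $I_H = \E\|P - p\|_2^2 \le 2I$. Each
restriction to two outcomes is convex, and hence mixable by
Proposition~\ref{prop:information}. Now take an interior $p$ with
$\|p\|_2^2 = 2/5$, let $v = p - \ones/3$, and use the equally likely
posteriors $p \pm tv$. Since $p^T v = 1/15$, we have $I_H \ge t/15$, while
$I = O(t^2)$. The matching upper bound holds because the loss is bounded.

\paragraph{Example~\ref{ex:flat}}
Let $r = q/(q-1) \in (1,2]$. In terms of $\mu = \E[Y]$, the entropy is
$1 - |\mu|^r/r$, whose derivative is $(r-1)$-H\"older with constant $2$. With
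$U = \E[Y \mid J]$, it follows that
$I_H \le 2\E|U - \mu|^r \le 2(2I)^{r/2}$. The symmetric experiment has
$I_H = \epsilon^{r/2}/r$. Thus $\rho(n) \asymp n^{1 - r/2}$, as claimed.

\paragraph{Example~\ref{ex:exp}}
The arithmetic-geometric mean inequality gives
$H(p) = m \prod_y p_y^{1/m}$. Let $p_{\min} = \min_y p_y$. If $p_{\min} = 0$,
then $I_H = 0$. Otherwise set $T_y = P_y/p_y$, so that $\E[T_y] = 1$ and
\[
  I_H = H(p) A, \quad \text{where} \quad
  A = \E\Big[\frac{1}{m}\sum_y T_y - \prod_y T_y^{1/m}\Big] \in [0,1].
\]
The expression in brackets is at most $C \sum_y (\sqrt{T_y} - 1)^2$ for a
constant $C$ depending only on $m$. Indeed, it vanishes to second order at
$T = \ones$, and everywhere it is at most
$2 + 2\sum_y (\sqrt{T_y} - 1)^2$. Moreover,
\[
  I = \sum_y p_y \E[T_y \log T_y - T_y + 1]
  \ge p_{\min} \sum_y \E\big[(\sqrt{T_y} - 1)^2\big].
\]
Thus $p_{\min} A \le C I$, and
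$I_H \le m (p_{\min} A)^{1/m} \le m (CI)^{1/m}$. For the lower bound, let
$\epsilon \le 1/2$, let $P_1$ be $0$ or $2\epsilon$ with equal probability,
and spread the remaining mass evenly. Then $I \le 2\epsilon$, while
$I_H \ge (1 - 2^{1/m - 1}) H(p) \asymp \epsilon^{1/m}$.

\end{document}
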